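\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\S}{{\mathbb{S}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\Disk}{{\mathbb{D}^2}}
\newcommand{\z}{{\mathbf{z}}}
\newcommand{\plastikstufe}[1]{{\mathcal{PS}({#1})}}
\newcommand{\abs}[1]{{\left\lvert #1\right\rvert}}
\newcommand{\astd}{\alpha_{\mathrm{std}}}
\DeclareMathOperator{\Imag}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{An explicit plastikstufe in a contact sphere of any dimension}
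\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Niederkr\"uger and van~Koert proved that every sphere $\S^{2n+1}$,
  $n\ge 1$, has a contact structure containing a plastikstufe with
  singular set $\T^{n-1}$.  It follows that any closed contact
  manifold of dimension at least~$3$ can be changed inside a small
  ball so that it has no semipositive filling.  We give a short proof
  of their theorem by writing down both the contact form and the
  plastikstufe.  The form is built from the monomial
  $z_0z_1\dotsm z_n$, and the plastikstufe is the orbit of an
  overtwisted disk under a torus of diagonal matrices.
\end{abstract}

\maketitle

A closed contact $3$--manifold that contains an overtwisted disk is not
symplectically fillable (\cite{Gromov}, \cite{Eliashberg}).
Niederkr\"uger \cite{Niederkrueger} extended this obstruction to
higher dimensions, where the role of the disk is played by a family of
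overtwisted disks parametrized by a closed manifold.  Such a family is
easy to find in an open model.  The difficulty is to fit it, without
self-intersections, into a closed contact manifold of prescribed
topology.

In this note we do so directly on the round sphere.  We choose a contact
form that is invariant under a torus on part of the sphere, and we let
the torus sweep out the family from a single disk.  All contact
structures below are cooriented.

\begin{defi}
  Let $(M,\alpha)$ be a contact manifold of dimension $2n+1$, and $S$
  a closed manifold of dimension $n-1$.  An embedding
  $\iota:\,\Disk\times S\hookrightarrow M$ is a \textbf{plastikstufe
  $\plastikstufe{S}$ with singular set $S$} if $\iota^*\alpha$ defines
  a singular Legendrian foliation of the following kind:
  \begin{itemize}
  \item The set $\{0\}\times S$ is an elliptic singular set: near it,
    the foliation is defined by $x\,dy-y\,dx$, where $(x,y)$ are
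    coordinates on the disk.
  \item The boundary $\partial\Disk\times S$ is a leaf, and no other
    leaf is closed.
  \item The remaining leaves form an $\S^1$--family of copies of
    $(0,1)\times S$.  Each has one end on the singular set and is
    asymptotic to the boundary at the other end.
  \end{itemize}
  If $M$ contains a plastikstufe, it is called
  \textbf{$PS$--overtwisted}.
\end{defi}

The link with fillability is the following result.

\begin{theorem}[Niederkr\"uger \cite{Niederkrueger}]\label{thm:filling}
  A closed $PS$--overtwisted contact manifold has no semipositive
  strong symplectic filling.  If its dimension is at most~$5$, it has
  no strong symplectic filling.
\end{theorem}

The first closed $PS$--overtwisted manifolds of dimension greater
than~$3$ are due to Presas \cite{Presas}.  Starting from his
construction, Niederkr\"uger and van~Koert obtained the next two
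statements, which are Corollaries~4 and~5 of \cite{NvK}.  These are the
results we reprove.

\begin{theorem}[Niederkr\"uger, van Koert]\label{thm:main}
  For every $n\ge 1$, the standard smooth sphere $\S^{2n+1}$ carries a
  contact structure that contains a plastikstufe
  $\plastikstufe{\T^{n-1}}$, where $\T^0$ is a point.
\end{theorem}

\begin{coro}\label{cor:local}
  Let $(M,\xi)$ be a contact manifold of dimension $2n+1\ge 3$, and let
  $V\subset M$ be a non-empty open set.  Then $M$ has a contact
  structure $\xi'$ that agrees with $\xi$ outside $V$ and contains a
  plastikstufe $\plastikstufe{\T^{n-1}}$.  If $M$ is closed, then
  $(M,\xi')$ has no semipositive strong symplectic filling.
\end{coro}
\begin{proof}
  We argue as in \cite{NvK}.  Take two contact manifolds of the same
  dimension, oriented by their contact forms, and an open ball in
  each.  Their connected sum, formed inside these balls, has a contact
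  structure that agrees with the given ones outside the balls
  \cite{Weinstein}.  Apply this to a ball $B$ with $\overline B\subset
  V$, and to a ball in the sphere of Theorem~\ref{thm:main} that misses
  the plastikstufe.  With either orientation of the sphere,
  $M\#\S^{2n+1}$ is diffeomorphic to $M$ by a map that is the identity
  on $M-V$.  This gives $\xi'$, and the last claim follows from
  Theorem~\ref{thm:filling}.
\end{proof}

The proof of Theorem~\ref{thm:main} in \cite{NvK} is an induction over
a system of nested spheres.  Each step uses Presas' fiber sum, contact
surgery, the $h$--cobordism theorem and Levine's unknotting criterion.
Etnyre and Pancholi \cite{EP} gave a second proof with a generalized
Lutz twist, built by cut-and-paste and branched covers.  Other Lutz
twists that create plastikstufes are due to Mori \cite{Mori} in
dimension~$5$, and to Adachi \cite{Adachi}, who deforms a confoliation.
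The theorem is also a consequence of the $h$--principle of Borman,
Eliashberg and Murphy \cite{BEM}.  Plastikstufes with spherical singular
set are obtained by Casals, Murphy and Presas \cite{CMP} from surgery on
loose Legendrian spheres, and by Huang \cite{Huang} from families of
bypasses in open books.  Niederkr\"uger and Presas \cite{NP} found
\emph{immersed} plastikstufes in branched covers of spheres.  Several of
these papers prove more than Theorem~\ref{thm:main}, for instance by
allowing other singular sets or by controlling the almost contact
structure.  We do not address these refinements.

The proof of Theorem~\ref{thm:main} given here quotes no theorem from
contact or differential topology.  It consists of a computation in one
tangent space, one cut-off function, and two pull-backs.  Nothing is cut
or glued, so there is no manifold to identify at the end.

\begin{remark}
  The shape of our contact form is not new.  Section~1 of \cite{NvK}
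  studies the form \eqref{eq:form} below for the quadric $f=\sum z_j^2$,
  as the starting point of the induction.  Lisi, Marinkovi\'c and
  Niederkr\"uger \cite[Section~3]{LMN} use it, together with the
  expansion \eqref{eq:volume}, to invert the monodromy of an arbitrary
  contact open book.  The polynomials $F+\epsilon G$ below form the
  classical Dwork pencil, and similar polynomials are modified by
  cut-off functions in Kasuya's study of cusp singularities
  \cite{Kasuya}.  Sweeping out a plastikstufe by moving an overtwisted
  disk is Presas' idea \cite{Presas}; he uses parallel transport.
  Sweeping out Lagrangians by a torus inside a level set of its moment
  map goes back to Harvey and Lawson \cite{HL}.  What we add is a choice
  of $f$ and of the torus for which the form \eqref{eq:form} already
  contains a visible, embedded plastikstufe.
\end{remark}

\section{The contact spheres $(\S^{2n+1},\alpha)$}\label{sec:form}

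It is convenient to work on the sphere of radius $\sqrt{n+1}$,
\begin{equation*}
  \S^{2n+1} = \bigl\{\z=(z_0,\dotsc,z_n)\in\C^{n+1} \bigm|
  \abs{z_0}^2+\dotsb+\abs{z_n}^2 = n+1\bigr\}\;.
\end{equation*}
For a smooth complex valued function $f$, write
\begin{equation*}
  \lambda_f := \Imag(\bar f\,df) = f^*(x\,dy-y\,dx)\;.
\end{equation*}
Then $d\lambda_f = i\,df\wedge d\bar f$, and $\lambda_f =
\abs{f}^2\,d\arg f$ wherever $f\ne 0$.  The standard contact form on the
sphere is $\astd = \lambda_{z_0}+\dotsb+\lambda_{z_n}$.  Given a smooth
function $f:\,\S^{2n+1}\to\C$ and a constant $C$, we set
\begin{equation}\label{eq:form}
  \alpha := \astd - C\,\lambda_f\;.
\end{equation}
Since $\lambda_f$ is pulled back from a plane, both $\lambda_f\wedge
d\lambda_f$ and $d\lambda_f\wedge d\lambda_f$ vanish.  Hence
\begin{equation}\label{eq:volume}
  \alpha\wedge (d\alpha)^n = (1-C\,Q_f)\;\astd\wedge (d\astd)^n\;,
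\end{equation}
where the function $Q_f:\,\S^{2n+1}\to\R$ is defined by
\begin{equation}\label{eq:Q}
  Q_f\;\astd\wedge (d\astd)^n = \lambda_f\wedge (d\astd)^n
  + n\,\astd\wedge d\lambda_f\wedge (d\astd)^{n-1}\;.
\end{equation}
The value of $Q_f$ at a point depends only on the values of $f$ and $df$
there, and it does so continuously.  If $Q_f$ is positive everywhere,
then $\alpha$ is a contact form for every $C>1/\min Q_f$.

\begin{propo}\label{prop:homogeneous}
  Let $f\in\C[z_0,\dotsc,z_n]$ be homogeneous of degree $k\ge 1$.  Then
  $Q_f>0$ at every point of $\S^{2n+1}$ that is not a critical point of
  $f:\,\C^{n+1}\to\C$.
\end{propo}
\begin{proof}
  Unitary maps preserve $\astd$, so we may assume that the point is
  $p=(R,0,\dotsc,0)$ with $R=\sqrt{n+1}$.  Put $y_0=\Imag z_0$ and
  $c_j=\frac{\partial f}{\partial z_j}(p)$.  On $T_p\S^{2n+1} =
  i\R\times\C^n$ we have
  \begin{equation*}
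    \astd = R\,dy_0\;,\qquad
    d\astd = i\sum_{j=1}^n dz_j\wedge d\bar z_j\;,\qquad
    df = ic_0\,dy_0+\sum_{j=1}^n c_j\,dz_j\;.
  \end{equation*}
  Only the $dy_0$--component of $\lambda_f$ contributes to the first
  summand in \eqref{eq:Q}.  Euler's identity gives $f(p)=Rc_0/k$, so
  this component is $\frac{1}{k}\abs{c_0}^2\,\astd$.  Only the terms
  $i\abs{c_j}^2\,dz_j\wedge d\bar z_j$ of $d\lambda_f$, with $j\ge 1$,
  contribute to the second summand, and $n\,i\,dz_j\wedge d\bar
  z_j\wedge(d\astd)^{n-1} = (d\astd)^n$.  Therefore
  \begin{equation*}
    Q_f(p) = \frac{1}{k}\,\abs{c_0}^2+\abs{c_1}^2+\dotsb+\abs{c_n}^2\;,
  \end{equation*}
  which is positive unless all $c_j$ vanish.
\end{proof}

We would like to take for $f$ the monomial $F:=z_0z_1\dotsm z_n$,
because of its many symmetries.  For $n\ge 2$ it has critical points on
the sphere, so it has to be perturbed.  We can do this away from the set
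\begin{equation*}
  K := \bigl\{\z\in\C^{n+1}\bigm| \abs{z_0}^2+\abs{z_1}^2=2,\
  \abs{z_j}=1 \text{ for } 2\le j\le n\bigr\}\subset\S^{2n+1}\;,
\end{equation*}
in which the plastikstufe will lie.

\begin{propo}\label{prop:contact}
  For every $n\ge 1$ there are a smooth function $f:\,\S^{2n+1}\to\C$
  that equals $F$ on $K$, and a constant $C>1$, such that $\alpha =
  \astd-C\,\lambda_f$ is a contact form.
\end{propo}
\begin{proof}
  Let $\Sigma\subset\S^{2n+1}$ be the set of points with at least two
  vanishing coordinates.  These are the critical points of $F$ that lie
  on the sphere.  The compact sets $\Sigma$ and $K$ are disjoint, so
  there is a smooth function $\chi:\,\S^{2n+1}\to[0,1]$ that is $0$
  near $K$ and $1$ on an open neighborhood $U$ of $\Sigma$.  For
  $\epsilon>0$ set
  \begin{equation*}
    f := F+\epsilon\,\chi\,G\;,\qquad\text{where}\quad
    G := z_0^{n+1}+\dotsb+z_n^{n+1}\;.
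  \end{equation*}

  On $U$, the function $f$ is the homogeneous polynomial $F+\epsilon G$.
  At a critical point of this polynomial we have
  \begin{equation*}
    0 = z_j\,\frac{\partial (F+\epsilon G)}{\partial z_j}
    = F+(n+1)\,\epsilon\,z_j^{n+1}\qquad\text{for } j=0,\dotsc,n\;,
  \end{equation*}
  so all $\abs{z_j}$ are equal.  A point of the sphere with this
  property lies in $K$, hence not in $U$.  By
  Proposition~\ref{prop:homogeneous}, $Q_f$ is positive on $U$ for
  \emph{every} $\epsilon>0$.

  On the compact set $\S^{2n+1}-U$, the same proposition gives $Q_F>0$.
  Since $Q_f\to Q_F$ uniformly as $\epsilon\to 0$, we can fix $\epsilon$
  so small that $Q_f$ is positive there too.  By \eqref{eq:volume}, any
  $C>\max\{1,\,1/\min Q_f\}$ now makes $\alpha$ a contact form.
\end{proof}

\section{An overtwisted disk in $\S^3$}\label{sec:disk}

We first treat dimension~$3$, because the general case reduces to this
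computation.  Fix any $C>1$, and consider on $\S^3=\{(u,v)\in\C^2 \mid
\abs{u}^2+\abs{v}^2=2\}$ the form
\begin{equation*}
  \gamma_C := \lambda_u+\lambda_v-C\,\lambda_{uv}\;.
\end{equation*}
Let $\Disk\subset\C$ be the closed disk of radius $r_0:=\sqrt{2-1/C}$,
with coordinate $w=re^{i\phi}$.  Choose a smooth function
$h:\,[0,r_0]\to\R$ that vanishes near $0$ and has $h'(r_0)\ne 0$, and
define an embedding
\begin{equation*}
  \delta:\,\Disk\to\S^3,\quad
  w\mapsto\bigl(w,\ \sqrt{2-r^2}\,e^{ih(r)}\bigr)\;.
\end{equation*}
(The only purpose of $h$ is to make the boundary a regular leaf.  With
$h=0$ one gets the other common model of an overtwisted disk, whose
boundary consists of singular points.)

\begin{propo}\label{prop:disk}
  The foliation of $\Disk$ defined by $\beta:=\delta^*\gamma_C$ has an
  elliptic singularity at $0$ and no other singular point.  The boundary
  is a leaf.  The other leaves form an $\S^1$--family of open arcs that
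  start at $0$ and spiral towards the boundary.
\end{propo}
\begin{proof}
  The forms $\lambda_u$, $\lambda_v$ and $\lambda_{uv}$ pull back to
  $r^2\,d\phi$, $(2-r^2)\,dh$ and $r^2(2-r^2)\,(d\phi+dh)$.  Thus
  $\beta = a(r)\,d\phi+b(r)\,dr$ with
  \begin{equation*}
    a(r) = C\,r^2\,(r^2-r_0^2)\;,\qquad
    b(r) = (2-r^2)\,(1-Cr^2)\,h'(r)\;.
  \end{equation*}
  Near the origin $b$ vanishes, and $\beta =
  C\,(r^2-r_0^2)\,(x\,dy-y\,dx)$.  At the boundary we have $a(r_0)=0$,
  and $b(r_0)\ne 0$ because $1-Cr_0^2=2-2C\ne 0$.  So the boundary is a
  regular leaf.  For $0<r<r_0$ we have $a(r)\ne 0$, and the leaves are
  the graphs
  \begin{equation*}
    \phi = \phi_0-\int_0^r\frac{b(s)}{a(s)}\,ds\;,\qquad
    \phi_0\in\R/2\pi\mathbb{Z}\;.
  \end{equation*}
  They are radial near the origin.  The integral diverges as $r\to
  r_0$, since $a$ has a simple zero at $r_0$ while $b(r_0)\neq 0$.
  Hence they spiral towards the boundary.
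\end{proof}

For $n=1$ we have $K=\S^3$, so the contact form of
Proposition~\ref{prop:contact} is $\gamma_C$.  This proves
Theorem~\ref{thm:main} in dimension~$3$.

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $n\ge 2$, and take $f$, $C$ and $\alpha$ from
Proposition~\ref{prop:contact}.  The group
\begin{equation*}
  T := \bigl\{t=(t_1,\dotsc,t_n)\in\C^n \bigm|
  \abs{t_1}=\dotsb=\abs{t_n}=1,\ t_1^2\,t_2\dotsm t_n=1\bigr\}
\end{equation*}
is a torus $\T^{n-1}$, since $t_1,\dotsc,t_{n-1}$ can be chosen freely
and determine $t_n$.  Writing $t_j=e^{i\theta_j}$, we have
$2\,d\theta_1+d\theta_2+\dotsb+d\theta_n=0$ on $T$.  Consider the map
\begin{equation*}
  \Phi:\,\S^3\times T\to K\subset\S^{2n+1},\quad
  (u,v;t)\mapsto(t_1u,\ t_1v,\ t_2,\dotsc,t_n)\;.
\end{equation*}
Because $f=F$ on $K$, we have $f\circ\Phi = uv\,t_1^2\,t_2\dotsm t_n =
uv$.  Moreover $\abs{u}^2+\abs{v}^2=2$, so
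\begin{equation*}
  \Phi^*\astd = \lambda_u+\lambda_v
  +\bigl(\abs{u}^2+\abs{v}^2\bigr)\,d\theta_1
  +d\theta_2+\dotsb+d\theta_n = \lambda_u+\lambda_v\;.
\end{equation*}
Hence $\Phi^*\alpha=\gamma_C$.  In particular this form has no component
along $T$ and does not depend on $t$.

Now restrict $\Phi$ to the disk of Section~\ref{sec:disk}, that is,
define
\begin{equation*}
  \iota:\,\Disk\times T\to\S^{2n+1},\quad
  \iota(w,t) := \Phi\bigl(\delta(w);t\bigr)
  = \bigl(t_1w,\ t_1\sqrt{2-r^2}\,e^{ih(r)},\ t_2,\dotsc,t_n\bigr)\;.
\end{equation*}
This map is an embedding.  Indeed, $z_1$ does not vanish on its image
and $h$ vanishes near $0$, so the formulas
\begin{equation*}
  t_1 = e^{-ih(\abs{z_0})}\,\frac{z_1}{\abs{z_1}}\;,\qquad
  w = \frac{z_0}{t_1}\;,\qquad t_j=z_j\quad(2\le j\le n)
\end{equation*}
recover $(w,t)$ smoothly from $\z=\iota(w,t)$.

Finally $\iota^*\alpha=\delta^*\gamma_C=\beta$, so the foliation on
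$\Disk\times T$ is the product of $T$ with the foliation of
Proposition~\ref{prop:disk}.  It has the elliptic singular set
$\{0\}\times T$, the closed leaf $\partial\Disk\times T$, and an
$\S^1$--family of leaves $(0,1)\times T$ that start at the singular set
and are asymptotic to the boundary.  The leaves are $n$--dimensional and
tangent to $\ker\alpha$, hence Legendrian.  Thus $\iota$ is a
plastikstufe $\plastikstufe{\T^{n-1}}$ in $(\S^{2n+1},\alpha)$. \qed

\end{document}
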